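# Rafi's distance formula by packing and covering an interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rafi's formula for the Teichmüller distance in terms of subsurface projections. Both inequalities come from measuring one interval of the real line. The large projections can be packed into it, by counting crossings, and they cover it, by compactness in the space of measured laminations. The proof uses no Teichmüller geodesics, hierarchies or tight geodesics. It uses neither hyperbolicity of curve graphs nor the bounded geodesic image theorem, and there is no induction on the surface.

## 1. Introduction

Let $S$ be a connected oriented surface of finite type whose pants decompositions have $\xi\ge1$ curves. (The Teichmüller space of a pair of pants is a point.) For markings $\mu,\nu$ and a subsurface $Y$, let $d_Y=d_Y(\mu,\nu)$ be the subsurface projection distance, and put

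$$
h_Y=\begin{cases}d_Y&\text{if $Y$ is not an annulus,}\\ \log d_Y&\text{if $Y$ is an annulus,}\end{cases}
\qquad
\Sigma_k(\mu,\nu)=\sum_{Y:\ d_Y\ge k}h_Y .
$$

We write $\asymp$ for equality up to a multiplicative and an additive constant.

**Theorem 1** (Rafi [R2, Theorem 1.1]). *There is $k_0=k_0(S)$ such that the following holds for all $k\ge k_0$ and $\epsilon>0$. If $\sigma_1,\sigma_2\in\mathcal T(S)$ are $\epsilon$-thick, with short markings $\mu,\nu$, then*

$$d_{\mathcal T}(\sigma_1,\sigma_2)\asymp\Sigma_k(\mu,\nu),$$

*with constants depending only on $S$, $k$ and $\epsilon$.*

### Previous proofs

Rafi's proof uses his analysis of short curves along Teichmüller geodesics [R1], Minsky's product regions theorem [Mi], and Masur–Minsky hierarchies [MM2]. Durham [D] gave a second proof by extending hierarchies to augmented markings. Behrstock, Hagen and Sisto [BHS] derive distance formulas without hierarchies, from axioms that include hyperbolicity and bounded geodesic image.

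The simplest route I know in the literature combines three papers.

* Choi and Rafi [CR] showed that $d_{\mathcal T}(\sigma_1,\sigma_2)\asymp\log i(\mu,\nu)$.
* Watanabe [W1] bounded the logarithm of the intersection number above in terms of $\Sigma_k$. He treats the Farey graph first and then inducts on $\xi$. The argument uses tight geodesics and the bounded geodesic image theorem of [MM2].
* Watanabe [W2] proved the reverse bound. He combines a count of crossings with Behrstock's inequality and a finite colouring of the curve graph.

### What is new

Put $N=i(\mu,\nu)$, and place each curve or multicurve $\gamma$ on the real line at

$$\rho(\gamma)=\log\frac{i(\gamma,\mu)}{i(\gamma,\nu)} .$$

These points lie in $[-\log N,\log N]$, up to bounded error. We show two things about this interval.

**Packing (§4).** Give each proper subsurface $Y$ with large $d_Y$ the interval of radius $h_Y/8$ about $\rho(\partial Y)$. These intervals overlap boundedly. The proof uses Watanabe's count of crossings, but needs neither Behrstock's inequality nor a colouring.

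**Covering (§5).** For each non-annular $Y$ with large $d_Y$, join $\mu$ to $\nu$ by any path in the curve graph of $Y$. Take intervals of a fixed radius about the $\rho$-values of its vertices. For each annulus with large $d_Y$, take one interval of radius $h_Y+O(1)$. Together these cover $[-\log N,\log N]$, except near its ends.

The covering statement is the main new step. It holds for arbitrary paths, so nothing needs to be known about geodesics in curve graphs. Apart from the definitions, the only fact about these graphs that we use is the Lickorish–Hempel logarithmic bound. The other inputs are Kerckhoff's formula and textbook facts on hyperbolic surfaces and measured laminations.

In §6 we deduce Rafi's formula for arbitrary endpoints. Only that section uses product regions, in whose coordinates that formula is stated. Unlike the constants in [W1], those in our upper bound are not explicit.

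## 2. Background

Fix once and for all a complete hyperbolic metric of finite area on $S$, with length function $\ell$. Curves are essential, non-peripheral and simple. We realize them as geodesics in this metric, so they are in minimal position. We extend $\ell$ and the intersection number $i$ additively to finite sets of curves. Unless stated otherwise, $C$ and $O(1)$ depend only on $S$.

A *marking* is a pants decomposition together with, for each pants curve, a transversal curve that meets it minimally and misses the others. A marking has $2\xi$ curves and fills $S$. There are finitely many markings up to the mapping class group $\mathrm{Mod}(S)$. In particular $i(\mu,\mu)=O(1)$.

### Measured laminations

Let $\mathcal{ML}$ be the space of compactly supported measured geodesic laminations, including $0$. The following facts are standard; see [Bo, CB, PH].

**(L1)** The functions $\ell$ and $i$ extend continuously and homogeneously to $\mathcal{ML}$, and $\mathrm{Mod}(S)$ acts by homeomorphisms. The set $\{\ell\le1\}$ is compact, so $i(\zeta,\zeta')\le C\ell(\zeta)\ell(\zeta')$. Convergence in $\mathcal{ML}$ implies weak convergence of the length measures on $S$. We have $i(\zeta,\zeta')=0$ exactly when the supports do not cross, and then $\zeta+\zeta'\in\mathcal{ML}$.

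**(L2)** The support of $\zeta\in\mathcal{ML}$ has at most $\xi$ components. A component $\Lambda$ is either a closed leaf of positive weight, or carries no atoms and has every half-leaf dense in it. In the second case $\Lambda$ fills a subsurface $Y$ that is neither an annulus nor a pair of pants. Then $i(\partial Y,\zeta)=0$, and every nonzero measured lamination in the interior of $Y$ either crosses $\Lambda$ or has support $\Lambda$.

### Subsurface projections

We represent subsurfaces by open sets, called *domains*.

* A *non-annular domain* $Y$ is $S$, or a component of the complement of a multicurve that is not a pair of pants. Its frontier is a multicurve $\partial Y$.
* An *annular domain* is the standard collar $A$ of a curve $\alpha$, of half-width $w$ given by $\sinh w\,\sinh(\ell(\alpha)/2)=1$. We set $\partial A=\alpha$ and write $d_\alpha$ for $d_A$.

The *pieces* in $Y$ of a curve $\gamma\notin\partial Y$ are the components of $\gamma\cap Y$. The pieces of a set of curves are those of its members. A marking has pieces in every domain. As in [MM2, §2], pieces have projections $\pi_Y$ to a graph $\mathcal C(Y)$, and $d_Y(\cdot,\cdot)$ is the diameter of the union of two projections. We recall the two cases.

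*Non-annular domains.* The vertices of $\mathcal C(Y)$ are the curves in $Y$. Two are adjacent if they have the least intersection number possible in $Y$, which is at most $2$. A closed piece projects to itself. An arc projects to the essential non-peripheral boundary curves of a neighbourhood in $Y$ of its union with the boundary circles it meets. Such a curve runs at most twice along the arc and at most once along each side of $\partial Y$. Hence

$$i(u,\mu)\le 2\,i(\partial Y,\mu)+O(1)\qquad\text{for } u\in\pi_Y(\mu). \tag{1}$$

Likewise, if pieces $s,s'$ cross $m$ times, their projected curves meet at most $4m+O(1)$ times. The Lickorish–Hempel bound $d(u,v)\le2\log_2 i(u,v)+2$ for intersecting curves [He] gives

$$d_Y(s,s')\le 2\log_2(m+1)+O(1). \tag{2}$$

*Annular domains.* The vertices of $\mathcal C(A)$ are the arcs crossing the compactified annular cover, up to homotopy fixing endpoints. The distance between distinct vertices is one more than their crossing number. A piece projects to the complete geodesic extending it in this cover.

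In $\mathbb H^2$, a geodesic at distance $r>0$ from the axis of $\alpha$ projects orthogonally onto a segment of length $2\operatorname{arsinh}(1/\sinh r)$. At $r=w$ this length is $\ell(\alpha)$. There are two consequences. First, every piece crosses $A$ from side to side, since otherwise a lift of its curve would cross its own translate. So $\gamma$ has $i(\alpha,\gamma)$ pieces. Second, extending a piece in the cover adds at most half a turn at each end.

Orient the pieces from one fixed side of $A$ to the other. Let $\operatorname{tw}(s)$ be the signed length of the projection of $s$ to $\alpha$, divided by $\ell(\alpha)$. Two pieces cross $|\operatorname{tw}(s)-\operatorname{tw}(s')|+O(1)$ times, and so do their extensions. Thus, if $s,s'$ cross $m$ times,

$$d_\alpha(s,s')=|\operatorname{tw}(s)-\operatorname{tw}(s')|+O(1)=m+O(1). \tag{3}$$

Comparing $s$ with its projection, and with the path that runs in to $\alpha$, along $\alpha$ and out again, gives

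$$\ell(\alpha)\,|\operatorname{tw}(s)|\ \le\ \ell(s)\ \le\ \ell(\alpha)\,|\operatorname{tw}(s)|+2w. \tag{4}$$

By (2) and (3), the projection of a marking to any domain has diameter $O(1)$, and

$$h_Y\le C\log N+C\qquad\text{for every domain } Y. \tag{5}$$

**Remark on conventions.** Rafi uses arc-and-curve graphs. This changes each $d_Y$ by uniform multiplicative and additive errors [MM2, Lemma 2.2], and admits pairs of pants, whose graphs are bounded. Under any such change there is a constant $K$ such that, for large $k$, the new sum lies between $K^{-1}\Sigma_{Kk}$ and $K\Sigma_{k/K}$. Since we treat all large $k$, the convention does not matter.

## 3. Teichmüller distance and intersection number

The following lemma is due to Choi and Rafi [CR]. We include a proof.

**Lemma 2.** *Every nonempty multicurve $\gamma$ satisfies $|\rho(\gamma)|\le\log N+O(1)$. If $\ell_{\sigma_1}(\mu)\le B$ and $\ell_{\sigma_2}(\nu)\le B$, then $d_{\mathcal T}(\sigma_1,\sigma_2)=\log N+O_B(1)$.*

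*Proof.* Since $\nu$ fills, $i(\zeta,\zeta')/\big(i(\zeta,\nu)\,i(\zeta',\nu)\big)$ is a continuous function on the compact space $\mathcal{PML}\times\mathcal{PML}$. There are finitely many $\nu$ up to $\mathrm{Mod}(S)$, so it is uniformly bounded. Summing over the curves of $\mu$ gives $i(\gamma,\mu)\le CN\,i(\gamma,\nu)$. By symmetry, the first claim follows. Some curve $\gamma\in\nu$ has $i(\gamma,\mu)\ge N/2\xi$, and it has $i(\gamma,\nu)=O(1)$. So the supremum of $\rho$ over curves is $\log N+O(1)$.

Kerckhoff [K1] showed that the square root of extremal length extends to a continuous, positive, homogeneous function on $\mathcal{ML}\setminus\{0\}$, and that

$$d_{\mathcal T}(\sigma_1,\sigma_2)=\sup_\gamma\ \log\frac{\sqrt{\operatorname{Ext}_{\sigma_1}(\gamma)}}{\sqrt{\operatorname{Ext}_{\sigma_2}(\gamma)}} .$$

The set $\{\sigma:\ell_\sigma(\mu)\le B\}$ is compact because $\mu$ fills. So, by compactness again, $\sqrt{\operatorname{Ext}_{\sigma_1}(\gamma)}/i(\gamma,\mu)$ lies between positive constants depending only on $S$ and $B$. The same holds for $\sigma_2$ and $\nu$. Hence $d_{\mathcal T}(\sigma_1,\sigma_2)=\sup\rho+O_B(1)$. ∎

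Short markings on $\epsilon$-thick surfaces have length bounded in terms of $S$ and $\epsilon$. So Theorem 1 follows from the next statement, which we prove in §§4–5.

**Theorem 3.** *There is $k_0=k_0(S)$ such that, for each $k\ge k_0$, all markings $\mu,\nu$ satisfy $\log N\asymp\Sigma_k(\mu,\nu)$, with constants depending only on $S$ and $k$.*

## 4. Packing: the lower bound

The next count is essentially Watanabe's [W2, §3].

**Lemma 4.** *There is $k_0\ge3$ with the following property. If $d_Y\ge k_0$ and a multicurve $\gamma$ crosses $\partial Y$, then for at least one $\eta\in\{\mu,\nu\}$,*

$$i(\gamma,\eta)\ge e^{h_Y/8}\,i(\partial Y,\eta).$$

*Proof.* Take a piece $s$ of $\gamma$ in $Y$. By the triangle inequality, $d_Y(s,\eta)\ge d_Y/2$ for some $\eta\in\{\mu,\nu\}$. Every piece $s'$ of $\eta$ then has $d_Y(s,s')\ge d_Y/2-O(1)$. If $k_0$ is large, (2) or (3) shows that $s'$ crosses $s$ at least $2e^{h_Y/8}$ times. Finally, $\eta$ has at least $i(\partial Y,\eta)/2$ pieces in $Y$. ∎

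For each $Y\ne S$ with $d_Y\ge k_0$, let $I_Y$ be the open interval with centre $\rho(\partial Y)$ and radius $h_Y/8$.

Let $Y,Z$ be two such domains whose boundaries cross. Apply Lemma 4 to $Y$ with $\gamma=\partial Z$, and to $Z$ with $\gamma=\partial Y$. The same $\eta$ cannot occur both times, since each of $i(\partial Y,\eta)$ and $i(\partial Z,\eta)$ would then exceed the other. So, after possibly exchanging $Y$ and $Z$,

$$i(\partial Z,\mu)\ge e^{h_Y/8}\,i(\partial Y,\mu),\qquad i(\partial Y,\nu)\ge e^{h_Z/8}\,i(\partial Z,\nu).$$

Multiplying gives $\rho(\partial Z)-\rho(\partial Y)\ge(h_Y+h_Z)/8$. Thus $I_Y$ and $I_Z$ are disjoint.

It follows that the domains whose intervals contain a given point all have their boundaries in one multicurve. There are only $O(1)$ such domains. By Lemma 2 and (5), all the $I_Y$ lie in one interval of length $O(\log N+1)$. So the sum of their lengths $h_Y/4$ is $O(\log N+1)$. Using (5) once more for $Y=S$, we obtain

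$$\Sigma_k(\mu,\nu)\le C\log N+C\qquad\text{for all }k\ge k_0. \tag{6}$$

## 5. Covering: the upper bound

We need one elementary lemma. Much more is known about these orbits [Ha, LM].

**Lemma 5.** *If $\zeta\in\mathcal{ML}$ has no closed leaf, then $\inf_{\phi\in\mathrm{Mod}(S)}\ell(\phi\zeta)=0$.*

*Proof.* Let $\delta>0$. Choose disjoint geodesic arcs transverse to $\zeta$, one crossing each component, with endpoints off the support and total measure less than $\delta$. This is possible because there are no atoms. By (L2) every half-leaf meets these arcs. So they cut the leaves into compact segments, of total transverse measure less than $\delta$.

Shrink each arc to a point and merge parallel segments. The result is a train track carrying $\zeta$, with at most $\xi$ switches and total weight less than $\delta$. No two branches are parallel. No branch is a trivial loop, since two geodesic segments cannot bound a disc. By Euler characteristic there are $O(1)$ branches.

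There are finitely many such tracks up to $\mathrm{Mod}(S)$. Fix a representative of each, and let $C$ bound the lengths of their branches. Some $\phi\zeta$ is carried by one of these with total weight less than $\delta$, so $\ell(\phi\zeta)\le C\delta$. ∎

**Proposition 6.** *For every $k$ there is $L=L(S,k)\ge1$ with the following property. Let $\mu,\nu$ be markings. For each non-annular domain $Y$, let $g_Y$ be any path in $\mathcal C(Y)$ from a vertex of $\pi_Y(\mu)$ to a vertex of $\pi_Y(\nu)$. Then every $t$ with $|t|\le\log N-L$ satisfies one of the following:*

* **(a)** *$|\rho(\alpha)-t|\le\log d_\alpha+L$ for some curve $\alpha$ with $d_\alpha\ge k$;*
* **(b)** *$|\rho(\gamma)-t|\le L$ for some vertex $\gamma$ of some $g_Y$ with $d_Y\ge k$.*

*Proof of Theorem 3, given Proposition 6.* Let $k\ge k_0\ge 3$. Take each $g_Y$ to be a shortest path, so that it has at most $d_Y+1$ vertices. Comparing the length of the covered interval with the total length of the cover gives

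$$2\log N-2L\ \le\sum_{\substack{Y\text{ non-annular}\\ d_Y\ge k}}2L(d_Y+1)+\sum_{\alpha:\ d_\alpha\ge k}2(\log d_\alpha+L)\ \le\ 4L\,\Sigma_k(\mu,\nu).$$

Together with (6), this proves Theorem 3, and hence Theorem 1. ∎

Two ideas in the next proof are borrowed. The normalization is a discrete version of Kerckhoff's lines of minima [K2]. Step (ii) is the argument of Kobayashi and Luo that curve graphs have infinite diameter [Ko, MM1].

*Proof of Proposition 6.* Suppose that for each $n$ the statement fails with $L=n$, for markings $\mu_n,\nu_n$, a number $t_n$ and paths $g_{Y,n}$. Write $N_n$ and $\rho_n$ for the corresponding $N$ and $\rho$. We show that, along a subsequence, (a) or (b) holds with a constant independent of $n$. This is a contradiction. In this proof, constants may depend on the sequence but not on $n$.

**Normalization.** Choose $a_n,b_n>0$ with $b_n/a_n=e^{t_n}$. The statement is invariant under $\mathrm{Mod}(S)$, and there are finitely many curves below any given length. So we may apply a mapping class to the $n$-th counterexample, and rescale $(a_n,b_n)$, to arrange that

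$$1=a_n\ell(\mu_n)+b_n\ell(\nu_n)\le a_n\ell(\phi\mu_n)+b_n\ell(\phi\nu_n)\qquad\text{for all }\phi\in\mathrm{Mod}(S). \tag{7}$$

By (L1), $a_nb_nN_n\le C$. Since $e^{|t_n|}\le N_ne^{-n}$, we get

$$\max(a_n,b_n)^2=a_nb_ne^{|t_n|}\le Ce^{-n}\longrightarrow0 .$$

Pass to a subsequence so that each of the $2\xi$ curves of $\mu_n$, weighted by $a_n$, converges in $\mathcal{ML}$. The limits do not cross, because $a_n^2\,i(\mu_n,\mu_n)\to0$. So their sum is a measured lamination $\lambda$. In the same way we may assume that $b_n\nu_n$ converges to a measured lamination $\lambda'$. By (7),

$$\ell(\phi\lambda)+\ell(\phi\lambda')\ge1\qquad\text{for all }\phi\in\mathrm{Mod}(S). \tag{8}$$

The quantity to be bounded in (a) and (b) is

$$f_n(\gamma):=\rho_n(\gamma)-t_n=\log\frac{a_n\,i(\gamma,\mu_n)}{b_n\,i(\gamma,\nu_n)} .$$

**Case 1: $\lambda$ or $\lambda'$ has a closed leaf $\alpha$.** We prove (a). By the symmetry $(\mu,\nu,t)\mapsto(\nu,\mu,-t)$, assume that $\alpha$ is a leaf of $\lambda'$. Then

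$$x_n:=a_n\,i(\alpha,\mu_n)\to i(\alpha,\lambda),\qquad y_n:=b_n\,i(\alpha,\nu_n)\to0 .$$

Let $A$ be the collar of $\alpha$. By (3) there are integers $p_n,q_n$ such that all pieces of $\mu_n$ in $A$ have twist $p_n+O(1)$, all pieces of $\nu_n$ have twist $q_n+O(1)$, and

$$d_\alpha(\mu_n,\nu_n)=|p_n-q_n|+O(1).$$

By (4) and (7), $x_n|p_n|$ is bounded. By (4), the length of $b_n\nu_n$ in $A$ is $\ell(\alpha)\,y_n|q_n|+o(1)$. (If $\alpha\in\nu_n$, it contributes only $b_n\ell(\alpha)\to0$.) The limit $\lambda'$ has positive length in the open set $A$. So there is $\delta>0$ with $y_n|q_n|\ge\delta$ for all large $n$. We claim that

$$\min(x_n,y_n)\,|p_n-q_n|\ge\delta-o(1). \tag{9}$$

If $\lim x_n>0$, then $p_n$ is bounded and the minimum is eventually $y_n$, so (9) holds.

Suppose instead that $x_n\to0$. For $j\in\mathbb Z$, let $\phi$ be the power of the Dehn twist in $A$ that lowers twists by $j$. It changes nothing outside $A$. It takes a piece $s$ to an arc homotopic, with fixed endpoints, to one of length at most $\ell(\alpha)|\operatorname{tw}(s)-j|+2w$. So (4) and (7) give, uniformly in $j$,

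$$x_n|p_n|+y_n|q_n|\le x_n|p_n-j|+y_n|q_n-j|+O(x_n+y_n).$$

Taking $j=p_n$ and $j=q_n$ proves (9).

Since $\min(x_n,y_n)\to0$, (9) gives $d_\alpha(\mu_n,\nu_n)\to\infty$. Since $\max(x_n,y_n)$ is bounded, it also gives

$$|f_n(\alpha)|=\log\frac{\max(x_n,y_n)}{\min(x_n,y_n)}\le\log d_\alpha(\mu_n,\nu_n)+O(1).$$

Thus (a) holds for large $n$.

**Case 2: neither $\lambda$ nor $\lambda'$ has a closed leaf.** We prove (b). If $i(\lambda,\lambda')=0$, then $\lambda+\lambda'$ is a measured lamination without closed leaves, and (8) contradicts Lemma 5. So some component $\Lambda$ of the support of $\lambda'$ crosses $\lambda$. Let $Y$ be the domain filled by $\Lambda$.

Consider sequences of vertices $\gamma_n$ of $\mathcal C(Y)$, indexed by any infinite set of $n$. These curves avoid the collars of $\partial Y$, so every accumulation point $\zeta$ of $\gamma_n/\ell(\gamma_n)$ is supported in $Y$. By (L2), exactly one of the following holds:

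* $\zeta$ has support $\Lambda$, and then $i(\zeta,\lambda')=0<i(\zeta,\lambda)$;
* $\zeta$ crosses $\Lambda$, and then $i(\zeta,\lambda')>0$.

Write $\gamma_n\to\Lambda$ if every accumulation point has support $\Lambda$. This forces $\ell(\gamma_n)\to\infty$, as otherwise a subsequence would be constant. We make three observations.

**(i)** *$\gamma_n\to\Lambda$ if and only if $f_n(\gamma_n)\to+\infty$.*

Along a subsequence with $\gamma_n/\ell(\gamma_n)\to\zeta$, the number $e^{f_n(\gamma_n)}$ tends to $i(\zeta,\lambda)/i(\zeta,\lambda')$. This is infinite in the first alternative and finite in the second.

**(ii)** *If $\gamma_n\to\Lambda$ and $\gamma_n'$ is at bounded distance from $\gamma_n$ in $\mathcal C(Y)$, then $\gamma_n'\to\Lambda$.*

It suffices to treat distance at most one. Then $i(\gamma_n,\gamma_n')\le2$, while $\ell(\gamma_n)\to\infty$ and $\ell(\gamma_n')$ is bounded below. So every joint accumulation point $(\zeta,\zeta')$ of the normalized curves has $i(\zeta,\zeta')=0$. Thus $\zeta'$ does not cross $\Lambda$.

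**(iii)** *Let $u_n\in\pi_Y(\mu_n)$ and $v_n\in\pi_Y(\nu_n)$ be the ends of $g_{Y,n}$. Then $v_n\to\Lambda$, but no subsequence of $u_n$ tends to $\Lambda$.*

By (1),

$$b_n\,i(v_n,\nu_n)\le2b_n\,i(\partial Y,\nu_n)+O(b_n)\longrightarrow2\,i(\partial Y,\lambda')=0 .$$

So every accumulation point $\zeta$ of $v_n/\ell(v_n)$ has $i(\zeta,\lambda')=0$, and $v_n\to\Lambda$. By (1) again, $a_n\,i(u_n,\mu_n)$ is bounded. If a subsequence of $u_n$ tended to $\Lambda$, its lengths would tend to infinity. Its accumulation points would then have support $\Lambda$ and satisfy $i(\zeta,\lambda)=0$, which is impossible.

We can now finish. By (ii) and (iii), $d_Y(\mu_n,\nu_n)\to\infty$. By (i) and (iii), $f_n(u_n)\le R$ for some constant $R$, while $f_n(v_n)\to+\infty$. For large $n$, let $\gamma_n$ be the first vertex of $g_{Y,n}$ with $f_n(\gamma_n)>R$.

The preceding vertices have $f_n\le R$, so by (i) no subsequence of them tends to $\Lambda$. By (ii), no subsequence of $\gamma_n$ does either. By (i), $f_n(\gamma_n)$ is therefore bounded above. It is bounded below by $R$, so (b) holds for large $n$. ∎

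## 6. Endpoints in the thin part

We deduce Rafi's general formula [R2, Theorem 6.1]. Its statement uses the following coordinates.

Extend a multicurve $\Gamma$ to a pants decomposition. Fenchel–Nielsen coordinates, with twists measured in turns, assign to $\sigma\in\mathcal T(S)$:

* a point $\sigma^W\in\mathcal T(W)$ for each component $W$ of $S\setminus\Gamma$, regarded as a punctured surface;
* a point $\sigma^\alpha=(\text{twist about }\alpha,\ 1/\ell_\sigma(\alpha))$ of the upper half-plane $\mathbb H$, taken with curvature $-4$, for each $\alpha\in\Gamma$.

Fix a sufficiently small $\epsilon_0>0$, and call a curve *short* if its length is at most $\epsilon_0$. Minsky [Mi, Theorem 6.1] proved that, on the set where all curves of $\Gamma$ are short, $d_{\mathcal T}$ differs by $O(1)$ from the maximum of the distances in these factors. His proof also shows that, on this set, curves in $W$ have uniformly comparable extremal lengths in $\sigma$ and in $\sigma^W$. So, by Kerckhoff's formula, changing the pants decomposition moves $\sigma^W$ a bounded distance.

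**Theorem 7** (Rafi). *Let $\sigma_1,\sigma_2\in\mathcal T(S)$ have short markings $\mu_1,\mu_2$. Let $\Gamma$ consist of the curves short in both, and $\Gamma_j$ of those short only in $\sigma_j$. Put*

$$H=\max_{\alpha\in\Gamma}d_{\mathbb H}(\sigma_1^\alpha,\sigma_2^\alpha),\qquad M=\max_{j=1,2}\ \max_{\alpha\in\Gamma_j}\ \log\frac1{\ell_{\sigma_j}(\alpha)},$$

*with empty maxima equal to $0$. Let $\Sigma_k'$ be $\Sigma_k(\mu_1,\mu_2)$ with the annuli about $\Gamma$ omitted. Then, for each sufficiently large $k$,*

$$d_{\mathcal T}(\sigma_1,\sigma_2)\asymp\Sigma_k'+H+M .$$

*Proof.* The short marking $\mu_j$ is built by choosing shortest disjoint curves one at a time, and then shortest transversals. We use its standard properties: the pants curves have bounded length and include all short curves, and the Fenchel–Nielsen twists of $\sigma_j$ relative to the transversals are bounded.

Let $W$ run over the components of $S\setminus\Gamma$ other than pairs of pants. The curves of $\mu_j$ lying in $W$ form a marking $\mu_j^W$ of $W$. Compute $\sigma_j^W$ using the pants curves of $\mu_j$. Raise the lengths of the curves of $\Gamma_j$ in $W$ to $\epsilon_0$, keeping the other coordinates fixed, to obtain $\tau_j^W\in\mathcal T(W)$. Minsky's theorem in $W$ gives

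$$d_{\mathcal T}(\sigma_j^W,\tau_j^W)\le M+O(1).$$

The coordinates of $\tau_j^W$ lie in a fixed compact set, so $\mu_j^W$ has bounded length there. Lemma 2 and Theorem 3, applied to $W$, give

$$d_{\mathcal T}(\tau_1^W,\tau_2^W)\asymp\Sigma_k(\mu_1^W,\mu_2^W).$$

Write $d=d_{\mathcal T}(\sigma_1,\sigma_2)$. By Wolpert's inequality [Wo], hyperbolic lengths in $\sigma_1$ and $\sigma_2$ differ by a factor of at most $e^{2d}$. Hence $M\le2d+O(1)$. Minsky's theorem and the triangle inequality now give

$$d\ \asymp\ d+M\ \asymp\ H+M+\sum_W d_{\mathcal T}(\sigma_1^W,\sigma_2^W)\ \asymp\ H+M+\sum_W\Sigma_k(\mu_1^W,\mu_2^W).$$

It remains to compare the last sum with $\Sigma_k'$. If a curve of $\Gamma$ has a piece in a domain $Y$, then $d_Y(\mu_1,\mu_2)=O(1)$, because that curve belongs to both markings. Every other domain is either an annulus about a curve of $\Gamma$ or a domain of some $W$. In the latter case $d_Y(\mu_1,\mu_2)=d_Y(\mu_1^W,\mu_2^W)+O(1)$. The last display holds for every large $k$, so the remark on conventions in §2 lets us replace its sum by $\Sigma_k'$. ∎
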